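\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\tC}{\widetilde C}
\newcommand{\tK}{\widetilde K}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}

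\title[A multiplicative functional calculus on the S-spectrum]{A multiplicative functional calculus on the S-spectrum and matrix models for non commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The S-functional calculus for a tuple $T$ of non commuting operators has a product rule only when one factor is intrinsic. We prove that it is the restriction of an algebra homomorphism, defined on all free holomorphic functions of the matrix tuples whose S-spectrum lies in a given neighbourhood of $\sigma_S(T)$. This holds on every Banach space and for every neighbourhood. We then consider all the neighbourhoods defined by spectra of non commutative polynomials. A generating tuple of a $C^*$-algebra has a free holomorphic calculus on each of them if and only if the algebra is stably finite and has a tracial state. The main step is an approximation theorem: for every tuple in every tracial von Neumann algebra, the spectra and the Brown measures of countably many polynomials are simultaneously limits of those of matrices.
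\end{abstract}

\section{Introduction}

The S-functional calculus was designed to do for tuples of non commuting operators what the Riesz-Dunford calculus does for one operator, see \cite{CSS,CGK}. A tuple of bounded operators on a real Banach space $V$ is assembled into $T=T_0+e_1T_1+\dots+e_nT_n$, and a Cauchy integral defines $f(T)$ when $f$ is slice hyperholomorphic near the S-spectrum $\sigma_S(T)$.

Alpay, Colombo, Gantner and Sabadini \cite{ACGS} found the resolvent equation of this calculus. They deduced from it the Riesz projectors and a proof of the rule $(fg)(T)=f(T)g(T)$ for intrinsic $f$. For general $f$ the rule fails, and the functions do not even form an algebra under pointwise multiplication: $xe_1$ and $x$ are left slice hyperholomorphic, while $xe_1x$ is not if $n\ge2$. One would like an algebra of functions of all the variables on which the calculus is a homomorphism, assuming nothing but the location of $\sigma_S(T)$.

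Candidates go back to Taylor \cite{T1,T2}, who proposed to use functions of matrix tuples of all sizes, now called free functions \cite{KVV}. The difficulty is that the values of a function on matrices need not determine a value on operators. Agler and McCarthy \cite{AM} studied this for domains $\{\|\delta(X)\|<1\}$, where $\delta$ is a matrix of polynomials. They showed that a calculus exists exactly when a slightly smaller domain is a $K$-spectral set for $T$, and that the condition $\|\delta(T)\|<1$ does not guarantee this. They obtained the calculus when $\delta(0)=0$ and the segment from $0$ to $T$ stays in the domain, and when $T$ is a strong limit of matrices from a smaller domain.

In this paper the domains are defined by spectra instead of norms, and no hypothesis of this kind is needed. Let $\U\subset\R^{n+1}$ be open and axially symmetric. Let $\F(\U)$ be the algebra of free holomorphic functions on the real matrix tuples $X$ with $\sigma_S(X)\subset\U$; the precise definition is in Section 2. Our first result is the following (Theorem \ref{thS}).

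\medskip
\noindent(A) \emph{If $\sigma_S(T)\subset\U$, there is a unique continuous unital homomorphism $\F(\U)\to\mathcal B(V)$ with $x_j\mapsto T_j$. After tensoring with the Clifford algebra it contains both the left and the right S-functional calculus.}
\medskip

The S-spectrum is the spectrum of one particular matrix polynomial in the tuple. Taylor's question leads one to use all of them. A \emph{spectral neighbourhood} of a tuple $T$ is the set of matrix tuples $X$ satisfying finitely many conditions $\sigma(q_i(X))\subset U_i$, where the $q_i$ are matrices of non commutative polynomials and the $U_i$ are open sets containing $\sigma(q_i(T))$. Such a set can be empty. For $C^*$-algebras we obtain a complete answer (Theorem \ref{thC}).

\medskip
\noindent(B) \emph{Let $T$ generate a dense subalgebra of a unital $C^*$-algebra $\A$. Then $T$ has a free holomorphic calculus on all its spectral neighbourhoods if and only if $\A$ is stably finite and has a tracial state.}
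\medskip

The hardest point in (B) is to produce matrices from a trace. We prove more than is needed (Corollary \ref{model}).

\medskip
\noindent(C) \emph{Let $T$ be any tuple in a von Neumann algebra with a faithful normal tracial state, and let $q_1,q_2,\dots$ be matrix polynomials. There are matrix tuples $X^{(k)}$ such that, for every $i$, the spectrum of $q_i(X^{(k)})$ tends to that of $q_i(T)$ in the Hausdorff metric, and its eigenvalue distribution tends to the Brown measure of $q_i(T)$.}
\medskip

Such convergence is known for particular tuples, through random matrices: see \cite{HT} for selfadjoint polynomials in semicircular variables and \cite{CKMYZ} for arbitrary ones. If the $X^{(k)}$ in (C) could always be chosen selfadjoint for selfadjoint $T$, the Connes embedding problem would have a positive answer, which it does not \cite{JNVWY}. Our matrices need not be normal, and we claim no bound on their norms.

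The eigenvalues and the image of a single rational function on large matrices are studied in \cite{BV,Eig}. For (C) we need the joint spectra of arbitrary families. We show that, for large generic matrices, the only constraints on these spectra come from Abel's theorem on an algebraic curve, and that a trace forces $T$ to obey the same constraints.

Several tools are adapted from earlier work. Lemma \ref{series} is a variant of the extension theorems in \cite{AM,BMV,SSS}, and analytic continuation from a scalar point is used in \cite{AM}. Proposition \ref{path} combines Higman's linearization, Whitehead's lemma and an argument in the style of Bochner and Phillips \cite{BP}. The modifications of bundles in Section 4 are those of Langton \cite{La}. Proposition \ref{abel} is a converse of Abel's theorem in the spirit of \cite{Gr}, and the use of a Jacobian to place divisors in an open set recalls \cite{Ru}.

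The paper is organized as follows.

Section 2 contains the definitions and the results that we quote.

In Section 3 we construct the calculus, prove (A) and give some applications, including the quaternionic case.

In Section 4 we treat operators with a trace and prove (C) and (B).

\section{Preliminary results}

\subsection{The S-spectrum}
Let $\R_n$ be the real Clifford algebra with $e_j^2=-1$ and basis $(e_A)$, and put $e_0=1$. Let $V_n=V\otimes\R_n$, and let $\mathcal B^{0,1}(V_n)$ be the set of operators $T=\sum_{j=0}^ne_jT_j$ with $T_j\in\mathcal B(V)$. The S-spectrum consists of the $s\in\R^{n+1}$ for which
$$Q_s(T)=(T^2-2s_0T+|s|^2\mathcal I)^{-1}$$
does not exist. With an axially symmetric open set $\U$ we associate the plane set $U=\{u+iv:\ u+Iv\in\U\}$, where $I$ is any unit vector. Factoring the quadratic polynomial shows that $\sigma_S(T)\subset\U$ if and only if the complexification of $T$ has its spectrum in $U$.

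Intrinsic functions on $\U$ correspond to holomorphic functions $F$ on $U$ with $F(\bar z)=\overline{F(z)}$. The left and right slice hyperholomorphic functions are the sums $\sum f_Ae_A$ and $\sum e_Af_A$ with $f_A$ intrinsic. The S-functional calculus assigns to them $\sum f_A(T)e_A$ and $\sum e_Af_A(T)$, see \cite{CSS,CGK}. For intrinsic functions it is the Riesz-Dunford calculus of the complexification: the two agree on real rational functions by the product rule, and Runge's theorem applies.

\subsection{Free functions}
Unless stated otherwise, algebras are complex and unital. Matrices over a Banach algebra carry the maximum row sum norm, and scalar matrices carry the operator norm when nothing else is specified. An algebra is \emph{stably finite} if every left invertible square matrix over it is invertible. Over such an algebra the diagonal blocks of an invertible block triangular matrix are invertible.

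Fix finitely many $q_i\in M_{d_i}(\C\langle x_1,\dots,x_g\rangle)$ and nonempty open sets $U_i\subset\C$. For a Banach algebra $\A$ put
$$\Omega(\A)=\{T\in\A^g:\ \sigma(q_i(T))\subset U_i\text{ for all }i\},\qquad \Omega=\bigcup_N\Omega(M_N(\C)).$$
Let $\Omega_R$ be the set of $X\in\Omega$ with $\|X_j\|\le R$ and $\|(\lambda-q_i(X))^{-1}\|\le R$ for all $j$, $i$ and $\lambda\notin U_i$.

\begin{Dn}
A \emph{free function} assigns to each $X\in\Omega$ a matrix $f(X)$ of the same size, in such a way that $SX_j=X_j'S$ for all $j$ implies $Sf(X)=f(X')S$. We denote by $\OO(\Omega)$ the algebra of free functions for which all the seminorms $\|f\|_R=\sup_{\Omega_R}\|f(X)\|$ are finite. A \emph{free calculus} for $T\in\Omega(\A)$ is a continuous unital homomorphism $\OO(\Omega)\to\A$ with $x_j\mapsto T_j$.
\end{Dn}

Locally bounded free functions are holomorphic \cite{KVV}. Let $\mathcal R$ be the set of polynomial expressions in the $x_j$ and the entries of the resolvents $(\lambda-q_i)^{-1}$, $\lambda\notin U_i$. Each $r\in\mathcal R$ has a value at every $T\in\Omega(\A)$ and defines an element of $\OO(\Omega)$. A free calculus necessarily maps this element to $r(T)$.

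\begin{Dn}
$\F(\U)$ is the real algebra of real free functions on the real matrix tuples $X=(X_0,\dots,X_n)$ with $\sigma_S(X)\subset\U$ that are bounded on each \emph{basic set}
$$\{X:\ \|X_j\|\le R\text{ for all }j,\ \ \|Q_s(X)\|\le R\text{ for all }s\notin\U\}.$$
It carries the topology of uniform convergence on the basic sets.
\end{Dn}

\subsection{Pencils}
We can write $q_i=c(1-L(x))^{-1}b$, where $b,c$ are constant and $L$ is linear and strictly upper triangular. Then $\lambda-q_i$ is a Schur complement in
$$P(\lambda,x)=\begin{pmatrix}\lambda&-c\\-b&1-L(x)\end{pmatrix}.$$
If $q_i$ has degree one we take $P=\lambda-q_i$ instead. Near $\infty$ we divide the first $d_i$ rows by $\lambda$, so that $P(\infty,T)$ is always invertible. In this way we obtain a family of pencils
$$P(p,x)=A_0(p)+\sum_{j=1}^gA_j(p)x_j,$$
where $p$ runs over one Riemann sphere for each $i$ and the $A_j$ are maps between two vector bundles. A tuple $T$ lies in $\Omega(\A)$ if and only if $P(p,T)$ is invertible on the compact set $K=\bigsqcup_i(\widehat\C\setminus U_i)$.

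Fix a matrix tuple $X_*$ of size $\ell$. Where $P(p,X_*)$ is invertible, put
$$B_\alpha(p)=-P(p,X_*)^{-1}(A_j(p)\otimes e_{ab}),\qquad\alpha=(j,a,b),$$
with $e_{ab}$ the matrix units of $M_\ell(\C)$. If $Z\in M_\ell(\mathcal C)^g$ for an algebra $\mathcal C$, and $Y_\alpha\in\mathcal C$ is the $(a,b)$ entry of $Z_j-X_{*j}$, then
\begin{equation}\label{chart}
P(p,X_*)^{-1}P(p,Z)=1-\sum_\alpha B_\alpha(p)\otimes Y_\alpha .
\end{equation}
For $Z=1_\ell\otimes T$ we call this function $G_T$. We write $\D_0$ for the unital algebra generated by the $B_\alpha$. The \emph{factors at $p$} are the composition factors of its representation $b\mapsto b(p)$.

\subsection{Quoted results}
We use the following theorems.
\begin{enumerate}
\item[(Q1)] (Posner, see \cite{Ro}.) A prime algebra with a polynomial identity and with centre $\C$ is a full matrix algebra.
\item[(Q2)] \cite{SSW} In a finitely generated algebra of at most linear growth the prime radical is nilpotent, and the quotient by it is a finite module over its centre.
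\item[(Q3)] (See \cite{GGOW}.) If $\sum A_j\otimes X_j$ is singular for all matrix tuples $X$, there are subspaces $E,E'$ with $\dim E'<\dim E$ and $A_jE\subset E'$ for all $j$.
\item[(Q4)] \cite[Section 3]{HKV} If $B_1,\dots,B_g$ generate $M_d(\C)$, then $\det(1-\sum B_j\otimes X_j)$ is an irreducible polynomial on $M_N(\C)^g$ for all large $N$.
\item[(Q5)] \cite{Br} Let $(\M,\tau)$ be a von Neumann algebra with a faithful normal tracial state. The determinant $\Delta(G)=\exp(\Tr\otimes\tau)\log|G|$ on matrices over $\M$ is multiplicative, also over the diagonal blocks of a triangular matrix. For holomorphic $G$ the function $\log\Delta(G)$ is subharmonic. Where $G$ is invertible it is harmonic, with differential $\re(\Tr\otimes\tau)(G^{-1}dG)$. The Brown measure of $a\in M_d(\M)$ is $\frac1{2\pi d}\nabla^2\log\Delta(\lambda-a)$.
\item[(Q6)] (Rosenlicht, see \cite[Chapter V]{Se}.) Let $C$ be a smooth projective curve and $\m$ an effective divisor meeting every component. Let $\Pic_\m$ be the group of divisors prime to $\m$, modulo the divisors of functions congruent to $1$ modulo $\m$. Its part $J$ of degree zero on every component is a connected algebraic group. Under $p\mapsto[p]$, the invariant $1$-forms on $J$ correspond to the differentials on $C$ with poles bounded by $\m$. If the degrees on all components are large, $D\mapsto[D]$ is a submersion from the effective divisors prime to $\m$ onto a coset of $J$, with irreducible fibres.
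\end{enumerate}

\section{The case of several non commuting operators}

We first expand a free function in a series that also converges at operators. The main problem will be to show that its sum does not depend on the expansion.

\begin{La}\label{series}
Let $\mathcal K$ be one of the sets $\Omega_R$, or a compact subset of $\Omega(\A)$. There are $y_1,\dots,y_e\in\mathcal R$ and $R'>0$ such that $\sum_a\|y_a\|^2\le1/2$ on $\mathcal K$ and the following holds. For every $f\in\OO(\Omega)$ there are numbers $c_w$, indexed by the words in $e$ letters, with $\sum|c_w|^2\le\|f\|_{R'}^2$ and
\begin{equation}\label{exp}
f(X)=\sum_wc_w\,y(X)^w\qquad\text{for all }X\in\Omega\text{ with }\sum_w\|y(X)^w\|^2<\infty .
\end{equation}
\end{La}

\begin{proof}
Choose $\varepsilon$ so that $1/(4\varepsilon)$ bounds, on $\mathcal K$, the norms of the $q_i$ and of their resolvents off $U_i$. Take a finite $\varepsilon/2$-net in $\{\lambda\notin U_i:|\lambda|\le2/\varepsilon\}$. Consider the matrices $h=\varepsilon q_i$ and $h=\varepsilon(\mu-q_i)^{-1}$, with $\mu$ in the net. They have norm at most $1/4$ on $\mathcal K$.

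Let the $y_a$ be the functions $\delta x_j$ and the entries of the matrices $\delta h$ and $h^m$. For $m$ large and $\delta$ small we have $\sum\|y_a\|^2\le1/2$ on $\mathcal K$ and $d_i^{1/m}\le3/2$. If $X\in\Omega$ and $\|y_a(X)\|\le1$ for all $a$, then $\|h(X)^k\|\le C(3/2)^k$ with $C$ independent of $X$. Neumann series at $\infty$ and at the points of the nets then show that $X\in\Omega_{R'}$ for a fixed $R'$.

Let $X$ be as in \eqref{exp}, of size $N$, and let $\eta\in\C^N$. Define $\Gamma:\C^N\to\ell^2$ by $\Gamma\xi=(\eta^*y(X)^w\xi)_w$. Then $\Gamma y_a(X)=S_a\Gamma$, where $(S_av)_w=v_{wa}$ defines a contraction. Hence $\ker\Gamma$ is invariant under $X$, and $X$ induces a tuple $X'\in\Omega$ on the range of $\Gamma$. Since $y_a(X')$ is a restriction of $S_a$, we have $X'\in\Omega_{R'}$. Therefore
$$|\eta^*f(X)\xi|=|(f(X')\Gamma\xi)_\emptyset|\le\|f\|_{R'}\|\Gamma\xi\|.$$
As $X,\eta,\xi$ vary, the sequences $\Gamma\xi$ form a linear space, because we can take direct sums. The inequality shows that $\Gamma\xi\mapsto\eta^*f(X)\xi$ is a well defined linear functional on it, of norm at most $\|f\|_{R'}$. Riesz's theorem gives the $c_w$.
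\end{proof}

By the Cauchy-Schwarz inequality the series converges uniformly on $\mathcal K$, and its sum has norm at most $\sqrt2\|f\|_{R'}$. Taking $\mathcal K=\Omega_R$ we get a Runge theorem.

\begin{Cy}\label{runge}
$\mathcal R$ is dense in $\OO(\Omega)$. In particular a free calculus is unique if it exists.
\end{Cy}

\begin{La}\label{convex}
Let $\D$ be a finitely generated algebra of at most linear growth. Let $(\rho_p)$ be a continuous family of finite dimensional representations of $\D$, indexed by a compact space. Let $\varrho$ be a finite dimensional irreducible representation that is not a composition factor of any $\rho_p$. Then there is $h\in\D$ such that $\varrho(h)=0$ and every $\rho_p(h)$ is invertible.
\end{La}

\begin{proof}
Let $\bar\D$ be the quotient by the prime radical, and $Z$ its centre. By (Q2) and the Artin-Tate lemma, $Z$ has finitely many generators $z_1,\dots,z_s$ and dimension at most one. Only finitely many irreducible representations have the same central character as $\varrho$. Choose $a\in\bar\D$ that acts as $1$ in $\varrho$ and as $0$ in the others. The spectrum of $Z[a]$ is an algebraic set $W\subset\C^{s+1}$ of dimension at most one.

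Lifts of $z_1,\dots,z_s,a$ are simultaneously triangularizable in each $\rho_p$. Their joint eigenvalues vary continuously with $p$ and fill a compact set $Q\subset W$. By the choice of $a$, the point $\zeta=(\varrho(z_1),\dots,\varrho(z_s),1)$ is not in $Q$.

Adding a line to $W$ if necessary, we may assume that $\zeta$ is not isolated. The germ at $\zeta$ of a generic affine function vanishing there defines a Cartier divisor supported at $\zeta$. Since $W$ is Stein and $H^2(W,\mathbb Z)=0$, it is the divisor of a holomorphic function. This function extends to $\C^{s+1}$. Approximating it and subtracting a constant, we get a polynomial that vanishes at $\zeta$ and nowhere on $Q$. Let $h$ be its value at the lifts, multiplied in any order.
\end{proof}

Suppose now that $\Omega$ contains a tuple $X_*$, of size $\ell$. We add to $K$ an isolated point $o$ with $P(o,x)=1$, and regard $\D_0$ as an algebra of functions on $K$. Its growth is at most linear, since the $B_\alpha$ are rational functions of one variable. For $T\in\Omega(\A)$ consider the condition
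\begin{equation}\tag{F}
(\varrho\otimes\id)(G_T)\text{ is invertible for every factor $\varrho$ at every point of }K.
\end{equation}
Since $G_T$ is invertible on $K$, condition (F) holds if $\A$ is stably finite. It also holds if all the representations $b\mapsto b(p)$ are completely reducible.

\begin{Pn}\label{path}
Assume {\rm(F)}. For some $k$ there is a path in $\Omega(M_k(\A))$ from a tuple of the form $T\oplus Z$ to a tuple of scalar matrices.
\end{Pn}

\begin{proof}
Call $\Pi=C-\sum B_\alpha\otimes Y_\alpha$, with $C,Y_\alpha\in\mathcal C$, an \emph{admissible pencil} over $\mathcal C$ if it is invertible at every point of $K$. Evaluation at $o$ shows that $C$ is invertible. By \eqref{chart}, $C^{-1}\Pi$ defines a point of $\Omega(M_\ell(\mathcal C))$.

STEP I. Let $\D_1$ be the set of functions $c\Pi^{-1}b$, where $\Pi$ is admissible over some $M_k(\C)$ and $c,b$ are a scalar row and column. Direct sums and triangular blocks show that $\D_1$ is an algebra containing $\D_0$. If $h=c\Pi^{-1}b$ is invertible on $K$, then
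\begin{equation}\label{border}
\begin{pmatrix}0&-c\\b&\Pi\end{pmatrix}
\end{equation}
is admissible, with Schur complement $h$. So $h^{-1}\in\D_1$.

Let $\D$ be the uniform closure of $\D_1$, and let $\varrho:\D\to M_r(\C)$ be a continuous surjective homomorphism. In finite dimension an inverse is a polynomial in the element. Hence $\varrho(\D_1)=\varrho(\D_0)$, and $\varrho$ is irreducible on $\D_0$. It must be a factor at some point of $K$. Otherwise Lemma \ref{convex} would give an element that is invertible in $\D_1$ and is killed by $\varrho$.

STEP II. We claim that $G_T$ is invertible in the projective tensor product $\D\hat\otimes\A$. If it is not left invertible, there are a simple Banach module $W$ and a nonzero $w\in W$ with $G_Tw=0$. Let $\D'$ be the algebra of operators on $W$ induced by $\D$.

For a nonzero ideal $\mathfrak a$ of $\D'$, the closed span of $\mathfrak aW$ is a submodule, hence all of $W$. So $\D'$ is prime. Its centre commutes with $\D\hat\otimes\A$, so it is $\C$ by Schur's lemma. It satisfies the identities of a matrix algebra. By (Q1) the action of $\D$ is given by a homomorphism $\varrho$ as in Step I. Then (F) shows that $G_T$ acts invertibly on $W$, a contradiction. Right invertibility is proved in the same way.

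STEP III. By Step II, $G_T^{-1}$ can be approximated uniformly on $K$ by functions $H\in\D_1\otimes\A$. We can write $H=c\Pi^{-1}b$, with $\Pi$ and $b$ scalar and $c$ a row over $\A$. For $0\le t\le\pi/2$ put
$$\Pi_t=\begin{pmatrix}G_T\cos t&-\sin t&0\\ \sin t&0&-c\cos t\\0&b&\Pi\end{pmatrix}.$$
The Schur complement of $\Pi$ in $\Pi_t$ is uniformly close to
$$\begin{pmatrix}G_T\cos t&-\sin t\\ \sin t&G_T^{-1}\cos t\end{pmatrix}=\begin{pmatrix}G_T&0\\0&1\end{pmatrix}\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}\begin{pmatrix}1&0\\0&G_T^{-1}\end{pmatrix}.$$
So all the $\Pi_t$ are admissible if $H$ is close enough to $G_T^{-1}$. The pencil $\Pi_0$ has $G_T$ as a direct summand, and $\Pi_{\pi/2}$ has scalar coefficients. The corresponding points form the required path.
\end{proof}

\begin{Tm}\label{calc}
Let $\Omega\ne\emptyset$ and let $T\in\Omega(\A)$ satisfy {\rm(F)}; for instance, let $\A$ be stably finite. Then $T$ has a unique free calculus on $\Omega$. Moreover, for every square matrix polynomial $q$,
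\begin{equation}\label{incl}
\sigma(q(T))\subset\bigcup_{X\in\Omega}\sigma(q(X)).
\end{equation}
\end{Tm}

\begin{proof}
STEP I. Apply Lemma \ref{series} to the path of Proposition \ref{path}, and call its scalar endpoint $X^\circ$. Given $r\in\mathcal R$, let $c_w$ be the coefficients of the function $r$ on $\Omega$, and put
$$F(Z)=r(Z)-\sum_wc_wy(Z)^w.$$
For every Banach algebra $\mathcal C$, this is holomorphic on the open subset of $\Omega(M_k(\mathcal C))$ where $\sum\|y_a\|^2<1$. That subset contains $X^\circ$.

The homogeneous Taylor terms of $F(X^\circ+Y)$ are non commutative polynomials in the entries of $Y$, with complex coefficients independent of $\mathcal C$. Indeed, this is true for the partial sums. Their coefficients converge, because the partial sums converge uniformly near $X^\circ$ for $\mathcal C=M_N(\C)$ and every $N$.

For $\mathcal C=M_N(\C)$ we have $F=0$ by \eqref{exp}. So all these polynomials vanish. Taking $\mathcal C=\A$, we see that $F$ vanishes near $X^\circ$, and hence along the path. Thus $F(T\oplus Z)=0$ and
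$$\|r(T)\|\le\sqrt2\,\|r\|_{R'},$$
with $R'$ independent of $r$. By Corollary \ref{runge}, $r\mapsto r(T)$ extends to a free calculus.

STEP II. For \eqref{incl}, suppose that $q(T)$ is not invertible while $q(X)$ is invertible for every $X\in\Omega$. Define the $B_\alpha$ and $\D_0$ at one more isolated point $*$, where $P$ is a linearization of $q$. Some factor $\varrho$ at $*$ makes $(\varrho\otimes\id)(G_T)$ non invertible. By (F) it is not a factor on $K$.

Lemma \ref{convex} gives $h\in\D_0$ that is invertible on $K$ and singular at $*$. Write $h=c\Pi^{-1}b$ with $\Pi$ unipotent triangular. Then \eqref{border} is admissible on $K$ and singular at $*$. It defines a tuple $X\in\Omega$ with $q(X)$ singular, a contradiction. Now replace $q$ by $\lambda-q$.
\end{proof}

For the S-spectrum both hypotheses of Theorem \ref{calc} hold automatically.

\begin{Tm}\label{thS}
Let $\U$ be an axially symmetric open set and let $T\in\mathcal B^{0,1}(V_n)$ satisfy $\sigma_S(T)\subset\U$. There is a unique continuous unital homomorphism $\F(\U)\to\mathcal B(V)$ with $x_j\mapsto T_j$. If $f$ is left or right slice hyperholomorphic on $\U$, then $X\mapsto f(X)$ belongs to $\F(\U)\otimes\R_n$, and its image in $\mathcal B(V)\otimes\R_n$ is the operator $f(T)$ of the S-functional calculus.
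\end{Tm}

\begin{proof}
Let $E_j$ be the matrix of left multiplication by $e_j$ on $\R_n$. Define $\Omega$ by $q=\sum E_jx_j$ and the plane set $U$, and let $\A$ be the complexification of $\mathcal B(V)$. Then $T\in\Omega(\A)$.

Take $X_*=(\mu,0,\dots,0)$ with $\mu\in U$, so that $B_j(\lambda)=E_j/(\lambda-\mu)$. At each point of $K$ these matrices generate either the scalars or the semisimple algebra $\R_n\otimes\C$. Hence (F) holds and $T$ has a free calculus.

Next, $\OO(\Omega)=\F(\U)\otimes\C$. To see this, regard a complex tuple $X\in\Omega$ as a real tuple of twice the size. It is similar to $X\oplus\bar X$, so its S-spectrum lies in $\U$. The value of a real free function at it commutes with multiplication by $i$, and so is a complex matrix. This identifies real free functions with the complex ones satisfying $f(\bar X)=\overline{f(X)}$. The two boundedness conditions agree, because
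$$Q_s=(q-z)^{-1}(q-\bar z)^{-1},\qquad (q-z)^{-1}=(q-\bar z)Q_s,$$
where $z=s_0+i|s-s_0|$. By uniqueness the calculus commutes with conjugation, so it maps $\F(\U)$ into $\mathcal B(V)$.

It suffices to prove the last assertion for intrinsic $f$. Approximate the corresponding function on $U$, locally uniformly, by real rational functions $r_k$ with poles off $U$. On each $\Omega_R$ the Riesz-Dunford integrals can be taken over one contour, on which the resolvents are uniformly bounded. Hence $r_k(X)\to f(X)$ in $\F(\U)\otimes\R_n$. The image of $r_k$ is $r_k(T)$, which tends to $f(T)$.
\end{proof}

\subsection{Some applications}

\begin{Cy}
Let $T$ and $\U$ be as in Theorem \ref{thS}.
\begin{enumerate}
\item For all $f,g\in\F(\U)\otimes\R_n$, and in particular for all left or right slice hyperholomorphic functions, $f(T)g(T)=(fg)(T)$, where $(fg)(X)=f(X)g(X)$.
\item An identity built from sums, products and components of such functions holds for $T$ as soon as it holds for all matrix tuples with S-spectrum in $\U$.
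\item Let $\varphi\in\F(\U)^{n+1}$ map each basic set for $\U$ into a basic set for $\U'$. Then $\sigma_S(\varphi(T))\subset\U'$, and $f(\varphi(T))=(f\circ\varphi)(T)$ for all $f\in\F(\U')$.
\end{enumerate}
\end{Cy}

\begin{proof}
Parts (1) and (2) restate that the calculus is a well defined homomorphism. In (3), $Q_s(\varphi)\in\F(\U)\otimes\R_n$ for $s\notin\U'$, which gives the inclusion. The map $f\mapsto(f\circ\varphi)(T)$ is then a continuous homomorphism with $x_j\mapsto\varphi_j(T)$, and we apply uniqueness.
\end{proof}

\begin{Rk}
The proof of Theorem \ref{thS} uses only that $E_0=1$ and that the $E_j$ are real matrices generating a semisimple algebra. It therefore applies to quaternionic operators $T_0+iT_1+jT_2+kT_3$, and to Clifford operators $\sum e_AT_A$ with all $2^n$ components.
\end{Rk}

\section{The case of operators with a trace}

Throughout this section $(\M,\tau)$ is as in (Q5). Such an algebra is stably finite, and the invertible matrices over it form a connected group. Our aim is the following theorem.

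\begin{Tm}\label{exist}
If $T\in\Omega(\M)$, then $\Omega\ne\emptyset$. Moreover, $X\in\Omega$ can be chosen so that the eigenvalue distributions of the $q_i(X)$ are arbitrarily close, in the weak topology on $\widehat\C$, to the Brown measures of the $q_i(T)$.
\end{Tm}

\subsection{Reduction to a curve}
Consider a family of pencils $P$, with coefficients $A_j:\E\to\E'$, over a smooth projective curve $\tC$ that may be disconnected. For $X$ of size $N$, the determinant $\theta_X=\det P(\cdot,X)$ is a section of $\mathcal L^N$, where $\mathcal L=\det\E'\otimes\det\E^*$. Let $\tD_X$ be its divisor, and put
$$\tilde\mu=\frac1{2\pi}\nabla^2\log\Delta P(\cdot,T),$$
computed in local frames. This is a positive measure of mass $\deg\mathcal L$ on each component. It vanishes on the open set where $P(p,T)$ is invertible.

We start from the family of Section 2 and change it three times. We write $\tK$ for the preimage of $K$. It meets every component, since $K$ contains the points $\infty$.

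(a) Pass to a finite branched cover over whose function field the matrices $B_j=-A_0^{-1}A_j$ are block triangular, with diagonal blocks that are zero or generate a full matrix algebra. The invariant flag and its image under $A_0$ extend to flags of subbundles of $\E$ and $\E'$. Replace each component by one copy for each diagonal block. By stable finiteness, $P(p,T)$ is still invertible on $\tK$.

(b) Suppose that $\theta_X(p)=0$ for all $X$. Apply (Q3) to $A_0(p),\dots,A_g(p)$ to get subspaces $E,E'$ of the fibres. By stable finiteness $P(p,T)$ is not invertible, so $p\notin\tK$. Enlarge $\E$ and $\E'$ by allowing simple poles at $p$ with residues in $E$ and $E'$. The $A_j$ remain holomorphic, and $\deg\mathcal L$ decreases. This degree is nonnegative, so after finitely many steps no such $p$ is left. By compactness and direct sums, the $\theta_X$ of some fixed size then have no common zero.

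(c) Discard the components with $\deg\mathcal L=0$. On them $\tilde\mu=0$, and $\theta_X$ has no zeros for generic $X$ whose size is a multiple of that fixed size. They include the components on which all $B_j$ vanish. If nothing is left, the theorem is proved.

Operation (a) splits the determinants into products. Operation (b) subtracts the same point mass from $\tilde\mu$ and from $\tD_X/N$. So it is enough to find a nonempty open set of tuples $X$, of a suitably divisible size $N$, for which
\begin{equation}\label{goal}
\tD_X\cap\tK=\emptyset\quad\text{and}\quad\tD_X/N\text{ is close to }\tilde\mu .
\end{equation}

For large $N$ without common zeros, $\tD_X$ is reduced for generic $X$. Otherwise the polynomial $X\mapsto\theta_X(p)$ would have a repeated factor for all but finitely many $p$ in some component. This contradicts (Q4), because some threshold in (Q4) serves for infinitely many of these uncountably many $p$.

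Different points of $\tC$ may carry equivalent pencils, and we must identify them. The $\theta_X$ of size $N$ define a map from $\tC$ to a projective space. Direct sums show that two points identified by this map for a multiple of $N$ are identified for $N$. These equivalence relations are Zariski closed. So we can fix an admissible size $\ell$ all of whose multiples give the same relation. From now on all sizes are multiples of $\ell$.

Let $C$ be the normalization of the image for size $\ell$, and let $\phi:\tC\to C$ be the induced finite surjection. Quotients of two $\theta_X$ of equal size are constant on the fibres of $\phi$. Hence $\tD_X=\phi^*D_X$ for a divisor $D_X$ on $C$.

Suppose that $\phi(p)=\phi(p')$, and take $X_*$ of size $\ell$ with $\theta_{X_*}(p)\ne0$. If $b$ is a nonempty word in the $B_\alpha$, a cyclic choice of the matrices $Y_\alpha$ in \eqref{chart} gives
\begin{equation}\label{word}
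\theta_Z/\theta_{X_*}^k=\det(1-tb),
\end{equation}
where $k$ is the length of $b$ and $Z$ depends on $t$. Thus $\Tr b(p)=\Tr b(p')$. By the Brauer-Nesbitt theorem, $p$ and $p'$ have the same factors, apart from the one on which all $B_\alpha$ vanish. So $G_T$ is invertible at $p$ if and only if it is invertible at $p'$, and $\Delta G_T(p)=\Delta G_T(p')$. It follows that:
\begin{itemize}
\item $P(p,T)$ is invertible at every point lying over $\phi(\tK)$;
\item $\tilde\mu=\phi^*\mu$ for a measure $\mu$ supported in the open set $U'=C\setminus\phi(\tK)$;
\item on each component of $C$, the mass of $\mu$ is the degree of $D_X/N$, and is positive.
\end{itemize}

\subsection{A converse of Abel's theorem}
Let $C^\circ$ be the complement of a finite set in $C$, chosen so that over $C^\circ$ the map $\phi$ is unramified, $A_0$ is invertible, the $B_j$ generate a full matrix algebra, and distinct points have non similar tuples $(B_j)$. Near a point of $C^\circ$ we work on one lift to $\tC$, with a local coordinate $z$. By Burnside's theorem and the density theorem, for every finite $I\subset C^\circ$,
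\begin{equation}\label{span}
\text{the words of length at least two in the $B_j$ span }\bigoplus_{p\in I}\operatorname{End}\E_p .
\end{equation}

Write $B(Y)=\sum B_j\otimes Y_j$ and $R_X=(1-B(X))^{-1}$. Call $X$ \emph{simple} if $D_X$ is reduced and lies in $C^\circ$. Generic tuples are simple. For simple $X$, the function $R_X$ has a simple pole at each $p\in D_X$, with a rank one residue $v_pu_p^t$. When $X$ moves in the direction $Y$, the point $p$ moves with velocity $\res_p\Tr(R_XB(Y))\,dz$.

For $\nu=(\nu_p\,dz)\in\bigoplus_{p\in D_X}T_p^*C$, put $\langle\nu,F\rangle=\sum_p\nu_p\res_pF\,dz$. The annihilator of the differential of $X\mapsto D_X$ is
$$\N_X=\{\nu:\ \langle\nu,\Tr(R_XB(Y))\rangle=0\text{ for all }Y\}.$$
Suppose that $X$ is block bidiagonal, with diagonal $X^1,\dots,X^k$ and superdiagonal $Y^1,\dots,Y^{k-1}$, and that $Y$ has a single block $Y^k$ in position $(k,1)$. Then
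\begin{equation}\label{cycle}
\Tr(R_XB(Y))=\Tr\big(R_{X^1}B(Y^1)\cdots R_{X^k}B(Y^k)\big).
\end{equation}

\begin{Pn}\label{abel}
There is a finite dimensional space $\V$ of rational differentials on $C$ such that $\N_X=\V|_{D_X}$ for generic $X$ of every sufficiently large size.
\end{Pn}

\begin{proof}
STEP I: the generic dimension of $\N_X$ stabilizes.
Say that $X^0$ \emph{controls} $X'$ if $X'$ is simple, $R_{X^0}$ is regular on $D_{X'}$, and for some rectangular tuple $Y$ the linear forms
$$Y'\mapsto u_p^t\,B(Y')R_{X^0}B(Y)(p)\,v_p,\qquad p\in D_{X'},$$
are independent. This is a Zariski open condition on the pair. If $X^0$ controls several tuples with disjoint divisors, it controls their direct sum.

Let $X'$ be simple, of size $\ell$. Taking for $X^0$ a nilpotent block shift, we can make $B(Y')R_{X^0}B(Y)$ equal to any word of length at least two, tensored with any matrix in $M_\ell(\C)$. By \eqref{span}, a finite direct sum of such shifts controls $X'$. We may add zero blocks to it. Hence, for all large $m$, a generic $X^0$ of size $m\ell$ controls a generic $X'$ of each size.

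Suppose that $X^0$ is simple and controls $X'$ by means of $Y$, and let
$$X=\begin{pmatrix}X^0&Y\\0&X'\end{pmatrix}.$$
Restriction to $D_{X^0}$ maps $\N_X$ into $\N_{X^0}$, and by \eqref{cycle} it is injective. So the generic dimension of $\N_X$ in size $m\ell$ is eventually nonincreasing in $m$. It is therefore equal to a constant $c$ for $m\ge m_1$, where we take $m_1$ large enough for the previous paragraph as well.

Fix a generic $X^0$ of size $m_1\ell$. It is simple, $\dim\N_{X^0}=c$, it controls generic tuples of each size, and it is controlled by generic tuples of its own size. Let $\mathcal G$ be the set of tuples $X$ controlled by $X^0$ such that every point of $D_X$ has nonzero velocity in some direction. As the $\theta_X$ have no common zero, $\mathcal G$ is Zariski open and dense in each size.

STEP II: the elements of $\N_{X^0}$ extend.
Let $X^1,\dots,X^k\in\mathcal G$ have disjoint divisors. Let $\mathcal T$ be the affine space of block upper triangular tuples with diagonal $X^0,X^1,\dots,X^k$. All of them have the same reduced divisor $D$. By Step I, at some point of $\mathcal T$ the space $\N_X$ injects into $\N_{X^0}$. There it has the least possible dimension $c$. So it has dimension $c$ on a dense Zariski open subset of $\mathcal T$.

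Near a point of that subset the map $X\mapsto D_X$ has constant rank. Its local image is a smooth branch, at $D$, of the Zariski closure of its image, and $\N_X$ is the conormal space of this branch. There are finitely many branches, and the subset is connected. So $\N_X$ equals a fixed space $\N$ on it. By continuity $\N\subset\N_X$ for every $X\in\mathcal T$. Moreover, $\N$ restricts bijectively onto $\N_{X^0}$.

Fix $\nu\in\N_{X^0}$, and let $(\nu,\nu^{X^1},\dots,\nu^{X^k})$ be its extension to an element of $\N$. By \eqref{cycle}, for $X=X^i$ we have
\begin{equation}\label{pair}
\langle\nu,F\rangle+\langle\nu^X,F\rangle=0\qquad\text{for all }F=\Tr\big(R_{X^0}B(Y)R_XB(Y')\big).
\end{equation}
Since $X^0$ controls $X$, this linear system determines $\nu^X$. So $\nu^X$ does not depend on the other blocks, and it depends algebraically and holomorphically on $X\in\mathcal G$. Using \eqref{cycle} again,
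\begin{equation}\label{sum}
\sum_{i=1}^k\big\langle\nu^{X^i},\Tr\big(R_{X^1}B(Y^1)\cdots R_{X^k}B(Y^k)\big)\big\rangle=0 .
\end{equation}
For $k=1$ this says that $\nu^X\in\N_X$.

STEP III: $\nu^X_p$ depends only on $p$.
Let $X,X'\in\mathcal G$ and $I=D_X\cap D_{X'}$. Move $X'$ along a line $X'_\varepsilon$ so that every $p\in I$ moves to a point $p_\varepsilon$ with velocity $\dot p\ne0$. Apply \eqref{sum} to a sequence
$$X,\ Z^1,\dots,Z^s,\ X'_\varepsilon,\ Z^{s+1},\dots,Z^{s+t},$$
where the $Z^i\in\mathcal G$ are generic.

Near $p\in I$ the trace has the form $\kappa_\varepsilon(z)/((z-p)(z-p_\varepsilon))$, with $\kappa$ holomorphic in $(z,\varepsilon)$. Its two poles contribute
$$\frac{(\nu_p^{X'}-\nu_p^X)\,\kappa_0(p)}{\varepsilon\dot p}+O(1).$$
All the other terms are bounded as $\varepsilon\to0$. Therefore
$$\sum_{p\in I}\frac{\nu_p^{X'}-\nu_p^X}{\dot p}\,\big(u_p^t\,b(p)\,v_p'\big)\big(u_p'^{\,t}\,b'(p)\,v_p\big)=0 .$$
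Here $u_p',v_p'$ belong to $X'$, and $b,b'$ are the alternating products of factors $B(Y^i)$ and $R_{Z^i}$ that lie between $X$ and $X'$ in the cycle.

By continuity the identity holds for $Z^i=0$. It then holds when $b$ and $b'$ are arbitrary words tensored with arbitrary rectangular matrices. By \eqref{span} we get $\nu_p^X=\nu_p^{X'}$ for all $p\in I$.

So $\nu^X=\omega_\nu|_{D_X}$, where $\omega_\nu$ is a differential defined off a finite set. Its graph is constructible, so it is rational. If $\omega_\nu=0$, then \eqref{pair}, applied to a tuple $X$ that controls $X^0$, gives $\nu=0$. Hence $\V=\{\omega_\nu\}$ has dimension $c$. For generic $X$ of large size, $\V$ restricts injectively to $D_X$, and its image is contained in the $c$-dimensional space $\N_X$.
\end{proof}

Choose $\m$ as in (Q6), bounding the poles of the elements of $\V$. Let $\beta=[D_{X_*}]$, for a fixed $X_*$ of size $\ell$ whose divisor is prime to $\m$.

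\begin{Cy}\label{jac}
There is a connected algebraic subgroup $H\subset J$ with the following properties. If $X$ has size $m\ell$ and $D_X$ is prime to $\m$, then $[D_X]\in m\beta+H$. For large $m$, every effective divisor prime to $\m$ with class in $m\beta+H$ is a limit of divisors $D_X$.
\end{Cy}

\begin{proof}
Let $H$ be the connected Lie subgroup whose Lie algebra is the annihilator of $\V$. Let $m$ be large. A differential with poles bounded by $\m$ is then determined by its restriction to $D_X$. By Proposition \ref{abel}, the image of the differential of $X\mapsto[D_X]$ at a generic point is the Lie algebra of $H$.

So the Zariski closure of the image of this map is irreducible, has dimension $\dim H$, and contains an open piece of a coset of $H$. It then contains the whole coset, and the corresponding coset of the Zariski closure of $H$. Hence $H$ is algebraic and the closure is that coset. Taking $X=X_*^{\oplus m}$ identifies it as $m\beta+H$. For small $m$, add copies of $X_*$.

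By (Q6), the effective divisors with class in $m\beta+H$ form an irreducible variety of codimension $c$. The $D_X$ form a constructible subset of the same codimension, so they are dense in it.
\end{proof}

\subsection{Abel's relations hold for operators}
Let $\chi:\Pic_\m\to\R$ be a continuous homomorphism that vanishes on $H+\mathbb Z\beta$, and put $h(p)=\chi([p])$. By (Q6), $h$ is harmonic off $\m$ and $dh=\re\omega$ for a rational differential $\omega$. The residues of $\omega$ are real, and $h$ extends harmonically to every point that is not a pole. By Corollary \ref{jac}, $\sum_{p\in D_X}h(p)=0$ whenever $D_X$ is prime to $\m$.

\begin{Pn}\label{trace}
If $h$ is bounded below on $U'\setminus\m$, then $\omega$ has no poles on the support of $\mu$, and $\int h\,d\mu=0$.
\end{Pn}

\begin{proof}
Pull $h$ and $\omega$ back to $\tC$, and divide them by the degree of $\phi$ over each component of $C$. Keeping the same letters, we have $\sum_{\tD_X}h=0$, and we must prove that $\int h\,d\tilde\mu=0$. Let $\Sigma$ be the set of poles of $\omega$. By B\^ocher's theorem, each pole over $U'$ is simple and has a negative residue.

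Let $u$ be locally a difference of subharmonic functions, with $u=\re F$ near $\Sigma$ for a holomorphic $F$. Since $\nabla^2h$ is supported on $\Sigma$, Green's formula gives
\begin{equation}\label{green}
\frac1{2\pi}\int h\,\nabla^2u=\re\sum_{p\in\Sigma}\res_p(F\omega).
\end{equation}
We denote the right side by $\Lambda(u)$.

STEP I. Form the $B_\alpha$ and $\D_0$ with the base point $X_*$. They are holomorphic near $\Sigma$. For $b\in\D_0$ put
$$\Lambda_0(b)=\sum_{p\in\Sigma}\res_p(\Tr(b)\,\omega).$$
Let $b$ be a nonempty word and $t$ a small complex number. By \eqref{word}, the left side of \eqref{green} vanishes for $u=\log|\det(1-tb)|$. The first order term in $t$ gives $\Lambda_0(b)=0$. The residue theorem gives $\Lambda_0(1)=0$. So $\Lambda_0$ vanishes on $\D_0$.

STEP II. Let $\mathcal J$ be the finite dimensional algebra of jets of elements of $\D_0$ at $\Sigma$, of an order exceeding the orders of the poles. Let $S$ be a simple $\mathcal J$-module. Choose an idempotent $e\in\mathcal J$ that has rank one on $S$ and rank zero on the other simple modules. The jet of $\Tr e$ at $p$ is constant, and equals the multiplicity $m(S,p)$ of $S$ among the factors at $p$. Hence
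$$0=\Lambda_0(e)=\sum_{p\in\Sigma}m(S,p)\res_p\omega .$$
The module $S$ occurs at some point of $\Sigma$. It cannot occur only over $U'$, where the residues are negative. So it occurs at a point over $\phi(\tK)$, where $G_T$ is invertible.

By stable finiteness, $G_T$ is invertible on $S\otimes\M$. As $S$ was arbitrary, $G_T$ is invertible in $\mathcal J\otimes\M$. In particular $P(p,T)$ is invertible on $\Sigma$, which proves the first assertion.

STEP III. The invertible group of $\mathcal J\otimes\M$ is connected, since modulo a nilpotent ideal this algebra is a sum of matrix algebras over $\M$. Join $1$ to $G_T$ by a polygonal path in this group, and lift it to a polygonal path $G_s$ in $\D_0\otimes\M$ with the same endpoints. Each $G_s$ is invertible near $\Sigma$, and the jet of $G_s^{-1}\dot G_s$ lies in $\mathcal J\otimes\M$. By (Q5) and Step I,
$$\frac d{ds}\Lambda(\log\Delta G_s)=\re(\Lambda_0\otimes\tau)(G_s^{-1}\dot G_s)=0 .$$
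Thus $\Lambda(\log\Delta G_T)=0$. Finally, $\frac1{2\pi}\nabla^2\log\Delta G_T=\ell\tilde\mu-\tD_{X_*}$, so \eqref{green} gives
$$\ell\int h\,d\tilde\mu=\sum_{\tD_{X_*}}h=0.\qedhere$$
\end{proof}

\subsection{Matrix models and the calculus}

\begin{La}\label{semi}
Let $\Gamma$ be a subsemigroup, with nonempty interior, of a compactly generated abelian Lie group $\mathbb G$. If $0\notin\Gamma$, there is a nonzero continuous homomorphism $\mathbb G\to\R$ that is nonnegative on $\Gamma$.
\end{La}

\begin{proof}
The group $\mathbb G$ is the product of $\R^a\times\mathbb Z^b$ and a compact group. If there is no such homomorphism, finitely many elements of $\Gamma$ project onto a set that positively spans $\R^{a+b}$. Then there is a compact set $Q$ that meets every translate of $\Gamma$.

Let $\gamma$ be an interior point of $\Gamma$. Choose inductively $s_i\in Q$ with $s_{i+1}\in s_i+\gamma+\Gamma$. For suitable $i<j$ the difference $s_j-s_i$ is so small that $\gamma-(s_j-s_i)\in\Gamma$. Since $s_j-s_i\in\gamma+\Gamma$, we get $0\in\Gamma$.
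\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $\varepsilon>0$, and let $\psi:C\to\R^k$ be continuous with $\int\psi\,d\mu=0$. To obtain \eqref{goal} it suffices to find, for all such data, a divisor $D_X$ in $U'$ with
\begin{equation}\label{test}
\Big|\sum_{p\in D_X}\psi(p)\Big|<\varepsilon\deg D_X .
\end{equation}
These conditions on $X$ are open.

In the group $\big(\Pic_\m/(H+\mathbb Z\beta)\big)\times\R^k$, let $\Gamma$ be the semigroup generated by the elements
$$([p],\ \psi(p)+t),\qquad p\in U'\setminus\m,\quad |t|<\varepsilon .$$
The set $U'$ meets every component of $C$, because it carries $\mu$. So $\Gamma$ has nonempty interior, by (Q6).

Suppose that $0\notin\Gamma$. Lemma \ref{semi} gives a homomorphism $\chi$ as in the previous subsection and a vector $a\in\R^k$, not both zero, such that
$$h+a\cdot\psi\ge\varepsilon|a|\qquad\text{on }U'\setminus\m .$$
By Proposition \ref{trace} we may integrate this against $\mu$, and we get $a=0$. Thus $h\ge0$ on $U'$ away from the poles, and $\int h\,d\mu=0$. So $h$ has an interior zero minimum in every component of $C$. By the minimum principle and analyticity, $h=0$ everywhere. Then $\chi=0$, a contradiction.

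Hence $0\in\Gamma$. This means that some nonzero effective divisor $D$ in $U'\setminus\m$ satisfies \eqref{test} and has its class in $m\beta+H$. Comparing degrees gives $m\ge1$. Replacing $D$ by a multiple, we can make $m$ large. By Corollary \ref{jac}, $D$ is a limit of divisors $D_X$, and these eventually have the required properties.
\end{proof}

\begin{Cy}\label{model}
Let $T\in\M^g$ and let $q_1,q_2,\dots$ be square matrix polynomials. There are matrix tuples $X^{(k)}$ such that, for every $i$, the sets $\sigma(q_i(X^{(k)}))$ converge to $\sigma(q_i(T))$ in the Hausdorff metric, and the eigenvalue distributions of $q_i(X^{(k)})$ converge weakly to the Brown measure of $q_i(T)$.
\end{Cy}

\begin{proof}
Define $\Omega$ by $q_1,\dots,q_k$ and the $1/k$-neighbourhoods of their spectra at $T$. Theorem \ref{exist} gives $X'\in\Omega$ whose eigenvalue distributions are within $1/k$ of the Brown measures, in a fixed metric for the weak topology. By \eqref{incl} and direct sums, there is $X''\in\Omega$ such that $\sigma(q_i(X''))$ contains a $1/k$-net of $\sigma(q_i(T))$ for each $i\le k$. Let $X^{(k)}$ be the direct sum of $X''$ and sufficiently many copies of $X'$.
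\end{proof}

\begin{Tm}\label{thC}
Let $\A$ be a unital $C^*$-algebra, and let $T\in\A^g$ generate a dense unital subalgebra. All the spectral neighbourhoods of $T$ are nonempty if and only if $\A$ has a tracial state. Moreover, the following are equivalent:
\begin{enumerate}
\item $\A$ is stably finite and has a tracial state;
\item $T$ has a free calculus on each of its spectral neighbourhoods;
\item for every finite family of matrix polynomials $q_i$, the sets $\sigma(q_i(T))$ are simultaneous Hausdorff limits of sets $\sigma(q_i(X))$, with $X$ a matrix tuple.
\end{enumerate}
\end{Tm}

\begin{proof}
A tracial state maps $\A$, through its GNS representation, into an algebra $\M$ as in (Q5). This can only decrease spectra. By Theorem \ref{exist}, every spectral neighbourhood is nonempty. If $\A$ is also stably finite, Theorem \ref{calc} gives (2). Its inclusion \eqref{incl} gives (3), as in the last proof.

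Suppose that $\A$ has no tracial state. Then $1$ lies in the closed span of the commutators. Otherwise the Hahn-Banach theorem and the Jordan decomposition would produce a nonzero positive trace. So there is a sum $q$ of commutators of polynomials with $\|1-q(T)\|<1/2$. For every matrix tuple, $q(X)$ has trace zero. Hence the neighbourhood $\{X:\sigma(q(X))\subset\{|\lambda-1|<1/2\}\}$ is empty, and (2) and (3) both fail.

Finally, suppose that $vw=1\ne wv$ in some $M_d(\A)$. The left invertible elements that are not invertible form an open set. So there are matrix polynomials $p,p'$ such that $\|1-p(T)p'(T)\|<1/2$ and $p'(T)$ is not right invertible. Then $0\in\sigma(p'p(T))$, whereas $pp'(X)$ and $p'p(X)$ have the same spectrum for every matrix tuple. Thus (3) fails. On the neighbourhood $\{X:\sigma(pp'(X))\subset\{|\lambda-1|<1/2\}\}$, the polynomial $p'$ has the two sided inverse $(pp')^{-1}p$ in $M_d(\OO(\Omega))$. A free calculus would make $p'(T)$ invertible. Thus (2) fails as well.
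\end{proof}

\end{document}
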